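\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Gbb}{\mathbb G}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\HM}{H_{\mathcal M}}
\newcommand{\m}{\mathrm m}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lie}{Lie}
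\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Obstructions to Mahler measure identities]{Obstructions to Mahler measure identities\\ for exact polynomials in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mahler measure, regulators, polylogarithms, motivic cohomology, periods.}
\subjclass[2020]{Primary: 19F27; Secondary: 11G55, 11R06, 19E15}

\begin{abstract}
Assuming Beilinson's conjecture, Trieu wrote the Mahler measure of an exact three-variable polynomial as a combination of $L'(E,-1)$ and dilogarithms, when the Maillot curve has genus 1 and satisfies regularity and torsion conditions. We treat Maillot curves of any genus and with any singularities. We define two obstructions and prove that, when they vanish, the Mahler measure is a $K_4$ regulator of a smooth projective curve plus polylogarithms. Under the period conjecture and Beilinson's conjecture, we determine exactly when an expression of this kind exists. The period conjecture implies that there is none for $(1+x+y)(1+z)-xyz$, which satisfies all of Trieu's conditions except the torsion condition. We also compute the Dirichlet terms in two identities conjectured by Brunault.
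\end{abstract}

\maketitle

\section*{Introduction}

Let $P\in\Q[x^{\pm1},y^{\pm1},z^{\pm1}]$ be an irreducible Laurent polynomial. Its Mahler measure $\m(P)$ is the mean value of $\log|P|$ on the torus $\Tbb^3=\{|x|=|y|=|z|=1\}$. Write $V_P\subset\Gbb_m^3$ for the surface $P=0$. Deninger \cite{Den97} related $\m(P)$ to the integral of a regulator form over
\[
\Gamma_P=V_P(\Cbb)\cap\{|x|=|y|=1,\ |z|\ge1\}.
\]
We call $P$ \emph{exact} if
\begin{equation}\label{exact}
x\wedge y\wedge z=\sum_j n_j\, f_j\wedge(1-f_j)\wedge g_j\quad\text{in }{\textstyle\bigwedge^3}\,\Q(V_P)^\times_\Q\qquad(n_j\in\Q).
\end{equation}
The regulator form then has a primitive, and the integral moves to $V_P\cap\Tbb^3$. This set lies on the \emph{Maillot variety} $W_P=V_P\cap\tau(V_P)$, where $\tau(x,y,z)=(1/x,1/y,1/z)$. Maillot proposed that $W_P$ should govern $\m(P)$. Boyd, Rodriguez Villegas and Brunault found many numerical identities of this kind (see \cite{Bru23}).

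Lal\'in \cite{Lal15} deduced such an identity for $(1+x)(1+y)+z$, up to a rational factor, from Beilinson's conjecture. Brunault \cite{Bru23} then proved it unconditionally. The closest general result is the following one. Here $D$ is the Bloch--Wigner dilogarithm, $\Bcal(F)$ is the Bloch group of $F$ tensored with $\Q$, and $\tilde P$ is the leading coefficient of $P$ in $z$.

\begin{thm}[{Trieu \cite[Theorem 0.2]{Tri26}}]\label{trieu}
Let $P$ be exact and put $\xi=\sum_jn_j\{f_j\}_2\otimes g_j$. Suppose that
\begin{enumerate}
\item[(i)] $W_P$ is a curve of genus $1$, with Jacobian $E$;
\item[(ii)] $V_P$ is smooth along $\Gamma_P$, and $W_P$ is smooth along $\partial\Gamma_P$;
\item[(iii)] any two points $p$ at which the residue $u_p\in\Bcal(\Qb)$ of $\frac12(\xi+\tau^*\xi)$ is nonzero differ by a torsion point of $E$.
\end{enumerate}
Then Beilinson's conjecture gives $\m(P)=\m(\tilde P)+a\,L'(E,-1)+\frac1\pi\sum_pb_pD(u_p)$ with $a,b_p\in\Q$.
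\end{thm}

The extension to more variables in \cite{Tri24} keeps the regularity conditions. One would like a formula of this shape without (ii) and (iii). We show that this is incompatible with the period conjecture, and we find the conditions that should replace (i)--(iii).

From now on we assume only that $P$ is exact and that $W_P\neq V_P$. In Section \ref{sec3} we attach to $P$ the following data:
\begin{itemize}
\item a coefficient $c_P$ of $P$, at a vertex of the Newton polytope;
\item a smooth projective curve $C/\Q$, possibly disconnected, coming from the preimage of $W_P$ in a resolution of $V_P$;
\item a rational $1$-chain $\gamma$ on $C(\Cbb)$, whose boundary consists of algebraic points;
\item a cocycle $\lambda$ in Goncharov's weight $3$ complex of $\Q(C)$, with residues $u_p\in\Bcal(\Qb)$.
\end{itemize}
The construction involves choices, and our theorems hold for all of them. Under (i) and (ii), $C$ is the smooth model of $W_P$, $\gamma$ is the cycle $\partial\Gamma_P$ up to a small deformation, and $\lambda=\frac12(\xi+\tau^*\xi)$.

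Let $J$ be the Jacobian of $C$. Integrating holomorphic forms over $\gamma$ gives a vector $\int_\gamma\in\Lie J_\Cbb$. Let $A_0\subset A\subset J$ be the smallest abelian subvarieties defined over $\Q$ such that
\[
[\partial\gamma]\in A_0(\Qb)\otimes\Q,\qquad \textstyle\int_\gamma\in\Lie A_\Cbb .
\]
The first obstruction is $A_0$, which is zero exactly when $[\partial\gamma]$ is torsion. The second one is
\[
\Omega=\text{the image of }\ \Delta:=\sum_pD(u_p)\,(p)\ \text{ under }\ \mathrm{Pic}^0(C_{\Qb})\otimes\R\longrightarrow A^\vee(\Qb)\otimes\R .
\]
Let $\Lcal_3(w)=\mathrm{Re}\big(\mathrm{Li}_3(w)-\log|w|\,\mathrm{Li}_2(w)+\frac13\log^2|w|\,\mathrm{Li}_1(w)\big)$ be the single-valued trilogarithm.

\begin{thm}\label{mainA}
If $A_0=0$ and $\Omega=0$, then, unconditionally,
\begin{equation}\label{formula}
\m(P)=\log|c_P|+\frac1{\pi^2}\langle\gamma_0,\reg\alpha_0\rangle+\frac1\pi D(\beta)+\frac1{\pi^2}\Lambda ,
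\end{equation}
with $\gamma_0\in H_1(A(\Cbb),\Q)$, $\alpha_0\in\HM^2(C,\Q(3))$ and $\beta\in\Bcal(\Qb)$. The number $\Lambda$ is a rational linear combination of numbers $\Lcal_3(w)$ and $D(\beta')\arg w$, with $w\in\Qb^\times$ and $\beta'\in\Bcal(\Qb)$. One has $\Lambda=0$ if $\partial\gamma=0$.

If moreover $A$ is isogenous over $\Q$ to a product of elliptic curves $E_i$, then Beilinson's conjecture for the $E_i$ implies that the second term of \eqref{formula} equals $\sum_ia_iL'(E_i,-1)$ with $a_i\in\Q$.
\end{thm}

Condition (ii) of Theorem \ref{trieu} forces $\partial\gamma=0$, condition (iii) forces $\Omega=0$, and condition (i) forces $\dim A\le1$. When $A=0$, for instance when all components of $C$ are rational, both hypotheses are automatic and \eqref{formula} contains only polylogarithms.

For the converse we allow a much larger supply of constants. Let $\Rcal$ be the set of numbers $\pi^{-2}\langle\gamma',\reg\alpha'\rangle$, where $C'$ is any smooth projective curve over $\Q$, $\gamma'\in H_1(C'(\Cbb),\Q)$ and $\alpha'\in\HM^2(C',\Q(3))$. It is a $\Q$-vector space containing $L'(E,-1)$ for every elliptic curve $E/\Q$. Let $\Tcal$ be the ring of periods of Tate type (Section \ref{periods}). It contains $\Qb$, $\pi^{\pm1}$, and all values of logarithms and multiple polylogarithms at algebraic points. Finally, when $\Omega=0$, the regulator of $\lambda$ has a canonical component $r\in H^1(A(\Cbb),\R)$ (Section \ref{sec4}).

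\begin{thm}\label{mainB}
Consider the statements
\begin{enumerate}
\item[(a)] $\m(P)\in\Rcal+\Tcal$;
\item[(b)] $\Omega=0$, and the restriction of $r$ to $A_0$ is zero.
\end{enumerate}
Under the period conjecture, \textup{(a)} implies \textup{(b)}. Conversely, \textup{(b)} implies \textup{(a)} if $A_0=0$, and also if the regulator is injective on $\HM^2(C,\Q(3))$, as Beilinson's conjecture predicts.
\end{thm}

Thus, when $A$ is an elliptic curve, the hypotheses of Theorem \ref{mainA} are necessary apart from the degenerate case $r=0$, in which no $L$-value of $A$ occurs. We give two kinds of applications.

\smallskip
a) \textit{Polynomials with no identity}. Each obstruction occurs on its own.

\begin{thm}\label{mainC}
Under the period conjecture, neither of the numbers
\[
\m\big((1+x+y)(1+z)-xyz\big),\qquad \m(1+x+x^2+y+z)
\]
belongs to $\Rcal+\Tcal$. Both polynomials are exact, and in both cases $A$ is an elliptic curve. The first satisfies \textup{(i)} and \textup{(ii)} of Theorem \ref{trieu}, and has $\Omega\ne0$. The second has $\Omega=0$, $A_0=A$ and $r\neq0$.
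\end{thm}

b) \textit{Identities of Brunault}. Under Beilinson's conjecture we prove the identities of Table \ref{tab} for some $a\in\Q$, with the conjectured value of $b$. The first and third are left open in \cite[Sections 5.2(d) and 5.1(g)]{Tri26}. For the second, $b$ is left undetermined in \cite[Section 5.2(a)]{Tri26}.

\begin{table}[h]
\centering
\begin{tabular}{|c||l|c|c|}
\hline
&\multicolumn{1}{c|}{$P$}&conductor of $E$&$b$\\ \hline
1.&$(x^2+x+1)(1+y)+(x-1)^2z$&$72$&$3/2$\\ \hline
2.&$1+(x^2-x+1)y+(x^2+x+1)z$&$45$&$1$\\ \hline
3.&$(1+x)(1+y)+(1-x-y)z$&$450$&$0$\\ \hline
\end{tabular}
\smallskip
\caption{$\m(P)=a\,L'(E,-1)+b\,L'(\chi_{-3},-1)$.}\label{tab}
\end{table}

We do not remove Beilinson's conjecture from the passage between regulators and $L$-values, and we do not determine $a$. The nonvanishing of the obstructions in Theorem \ref{mainC} is unconditional. The period conjecture is needed to turn it into a statement about real numbers.

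Sections \ref{sec1} and \ref{sec2} contain the tools. In Section \ref{sec3} we write $\m(P)$ in terms of the regulator of a relative motivic class on $C$. Theorems \ref{mainA} and \ref{mainB} are proved in Section \ref{sec4}, and the examples are treated in Section \ref{sec5}.

\section{Regulators and periods}\label{sec1}

Varieties are reduced, possibly disconnected, and defined over $\Q$ unless otherwise stated. We regard $\Qb$ as a subfield of $\Cbb$ and write $F_\infty$ for complex conjugation. Chains and singular (co)homology have rational coefficients by default.

\subsection{Relative cohomology}\label{relative}
We abbreviate $\HM^n(Y)=\HM^n(Y,\Q(3))$. This group is defined in Voevodsky's category \cite{VSF00}, also for singular $Y$. For a morphism $Y\to Y'$, the group $\HM^n(Y',Y)$ is the cohomology of the cone. The regulator is defined on the whole category \cite{Hub00,HS15}, and it commutes with long exact sequences, finite correspondences, products and residues.

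We compute real Deligne cohomology of weight $3$ with Burgos' complex \cite{Bur97}, using $F_\infty$-invariant real forms with logarithmic singularities. In degree $2$ it is $H^1(Y(\Cbb),\R)^+$, the part fixed by $F_\infty$, and similarly for pairs. A class of degree $3$ on $(Y',Y)$ is represented by a $2$-form on $Y'$ together with a primitive of its pullback to $Y$.

Let $Y$ be a singular curve with singular locus $Z$. Let $\widehat Y$ be its normalization and $\widehat Z\subset\widehat Y$ the preimage of $Z$. The blow-up triangle identifies the cohomology of $(Y,Z)$ with that of $(\widehat Y,\widehat Z)$, and the cohomology of $(Y,\widehat Y)$ with that of $(Z,\widehat Z)$. It also shows that the description by forms remains valid. For this, a form of positive degree on $Y$ means a form on $\widehat Y$, and a function on $Y$ means a function on $\widehat Y$ that is constant on the fibres over $Y$.

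For a number field $k$, Borel's theorem \cite{Bor74} gives
\begin{equation}\label{borel}
\HM^2(k)=\HM^3(k)=0.
\end{equation}
It also says that an element of $\HM^1(k,\Q(2))$ is zero if its regulator vanishes at every complex embedding. We use two parts of Beilinson's conjecture.

\begin{conj}[Beilinson]\label{bei}
\textup{(1)} For an elliptic curve $E/\Q$, $\gamma\in H_1(E(\Cbb))$ and $\alpha\in\HM^2(E)$, we have $\langle\gamma,\reg\alpha\rangle\in\Q\,\pi^2L'(E,-1)$.

\textup{(2)} For a smooth projective curve $C/\Q$, the regulator is injective on $\HM^2(C)$.
\end{conj}

By modularity and Beilinson's theorem \cite{Bei86}, some pair $(\gamma,\alpha)$ gives a nonzero rational multiple of $\pi^2L'(E,-1)$. Hence $L'(E,-1)\in\Rcal$ unconditionally.

\subsection{The period conjecture}\label{periods}
A \emph{period} of a Nori motive $M$ over $\Q$ is a number $\langle\ell,\omega\rangle$ with $\ell\in M_B^\vee$ and $\omega\in M_\dR$. We let $\Tcal$ be the set of periods of motives whose Hodge types are all of the form $(p,p)$. It is a ring containing $\Qb$ and $\pi^{\pm1}$. It contains logarithms and multiple polylogarithms at algebraic points, since these are periods of fundamental groupoids of punctured lines \cite{DG05}. In particular $D(w)$, $\Lcal_3(w)$ and $\arg w$ lie in $\Tcal$ for $w\in\Qb^\times$.

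\begin{conj}[Period conjecture]\label{pc}
If $\langle\ell,\omega\rangle=0$, then there is a submotive $N\subset M$ with $\omega\in N_\dR$ and $\ell(N_B)=0$.
\end{conj}

This restates the conjecture of Grothendieck and Kontsevich--Zagier that formal periods inject into $\Cbb$ (see \cite[Chapter 13]{HM17} and \cite{Hor21}). Indeed, a formal period is a matrix coefficient on the period torsor. It vanishes exactly when $\ell$ kills the subobject generated by $\omega$.

Let $Y$ be a smooth curve, $T\subset Y$ a finite closed subset, and $\alpha\in\HM^2(Y,T)$. The realization functor to Nori motives \cite[Section 10.1]{HM17} turns $\alpha$ into an extension
\[
0\to H^1(Y,T)\to M_\alpha\to\Q(-3)\to0,
\]
whose class in real mixed Hodge structures is $\reg\alpha$.

\begin{lm}\label{period}
Let $\gamma\in H_1(Y(\Cbb),T(\Cbb))$ be fixed by $F_\infty$. Then $\langle\gamma,\reg\alpha\rangle=\langle\ell,\omega\rangle$, where $\ell\in(M_\alpha)_B^\vee$ extends $\gamma$ and $\omega\in(M_\alpha)_\dR$ has nonzero image in $\Q(-3)_\dR$.
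\end{lm}

\begin{proof}
Choose $\omega\in F^3(M_\alpha)_\dR$ and $e\in(M_\alpha)_B$ such that $\omega$ and $(2\pi i)^3e$ lift the same generator. For a suitable generator, $\reg\alpha$ is the real part of $\omega-(2\pi i)^3e$. Since $F_\infty=-1$ on $\Q(-3)_B$, we may assume $F_\infty e=-e$. Extend $\gamma$ by $\ell(e)=0$. Then $\ell$ is fixed by $F_\infty$, so $\langle\ell,\omega\rangle=\langle\gamma,\omega-(2\pi i)^3e\rangle$ is real.
\end{proof}

The pairing with $\reg\alpha$ depends only on the invariant part of $\gamma$. Hence it lies in $\Tcal$ for every $\gamma$ when all components of $Y$ have genus $0$.

\subsection{Removing residues}\label{residues}
Let $C$ be a smooth projective curve with Jacobian $J$. Let $Y\subset C$ be a dense open subset and put $S=C\setminus Y$. Integration over small loops gives an exact sequence of mixed Hodge structures
\[
0\to H^1(J)\to H^1(Y)\xrightarrow{\ \mathrm{Res}\ }\mathrm{Div}^0_S\to0 .
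\]
Here $\mathrm{Div}^0_S$, which has type $(1,1)$, is the space of rational divisors on $S(\Cbb)$ of degree zero on each component of $C(\Cbb)$. The extension is given by the divisor class map $\mathrm{Div}^0_S\to J^\vee(\Cbb)\otimes\Q$ \cite[Section 10.3]{Del74}.

For an abelian subvariety $B\subset J$, put
\[
H_B=H^1(Y)\big/\ker\big(H^1(J)\to H^1(B)\big),
\]
and let $H_B^t$ be its largest Hodge substructure that is pure of weight $2$. Then $\mathrm{Res}$ maps $H_B^t$ isomorphically onto the kernel of $\mathrm{Div}^0_S\to B^\vee(\Cbb)\otimes\Q$. Consequently
\begin{equation}\label{socle}
\big(H^1(B)\oplus H_B^t\big)\otimes\R=\ker\big(H_B\otimes\R\to B^\vee(\Cbb)\otimes\R\big).
\end{equation}
The space $H_J^t$ is spanned by the classes $\frac1{2\pi}d\arg h$ with $h\in\mathcal O(Y_{\Qb})^\times$.

Every homomorphism of Jacobians, up to isogeny, is induced by a $\Q$-divisor on the product of the two curves. By Bertini's theorem, this divisor can be chosen finite over both factors and disjoint from any given finite set. If $B$ is defined over $\Q$, a \emph{projector onto $B$} will mean such a correspondence $\epsilon$ on $C\times C$, defined over $\Q$, that induces an idempotent of $\mathrm{End}(J)\otimes\Q$ with image $B$. The next lemma is a form of Bloch's trick. The case of torsion points is used in \cite[Section 4.3]{Tri26}.

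\begin{lm}\label{bloch}
Let $\epsilon$ be a projector onto $B$ and let $\alpha\in\HM^2(Y)$. Suppose that the image of $\reg\alpha$ in $H_B\otimes\R$ is $r+r^t$, with $r\in H^1(B,\R)$ and $r^t\in H^t_B\otimes\R$. Let $Y'\subset C$ be a dense open subset that $\epsilon$ maps into $Y$. Then $\epsilon^*\alpha=\alpha_0+\alpha_1$ on $Y'$, where
\begin{enumerate}
\item $\alpha_0\in\HM^2(C)$ and $\reg\alpha_0=\epsilon^*r$; in particular, $\reg\alpha_0$ restricts to $r$ on $B$;
\item over some number field $k$, $\alpha_1$ is a sum of products $w\cup h$ with $w\in\HM^1(k,\Q(2))$ and $h\in\mathcal O(Y'_k)^\times$.
\end{enumerate}
\end{lm}

\begin{proof}
The morphism of mixed Hodge structures $\epsilon^*:H^1(Y)\to H^1(Y')$ factors through $H_B$, and it sends $H_B^t$ to a pure substructure of weight $2$. After replacing $\alpha$ by $\epsilon^*\alpha$, we may therefore assume that $B=J$ and $\epsilon=1$.

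Let $k/\Q$ be a finite Galois extension over which the geometric components of $C$ and the points of $S$ are defined. The motivic residue of $\alpha$ is a Galois-invariant element $\varrho\in\HM^1(k,\Q(2))\otimes\Q[S(k)]$. Let $L\subset\Q[S(k)]$ be the span of the principal divisors supported on $S$. It is Galois-stable.

Let $\phi$ be a linear form on $\Q[S(k)]$ that kills $L$. By hypothesis, $(1\otimes\phi)(\varrho)$ has zero regulator at the given embedding of $k$. Each of its Galois conjugates is of the same form for another such $\phi$. So $(1\otimes\phi)(\varrho)=0$ by Borel's theorem. This proves $\varrho\in\HM^1(k,\Q(2))\otimes L$.

Hence $\varrho$ is the residue of a sum of products $w\cup h$. Let $\alpha_1$ be the Galois average of this sum. It descends to $Y$, and $\alpha-\alpha_1$ has no residues, so it extends to a class $\alpha_0$ on $C$. The regulator of $w\cup h$ is a real multiple of $d\arg h$. Thus $\reg\alpha_1\in H_J^t\otimes\R$, which gives $\reg\alpha_0=r$.
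\end{proof}

\section{Goncharov's complex in weight 3}\label{sec2}

\subsection{Differential forms and residues}
Let $B_2(F)$ be the $\Q$-vector space generated by symbols $\{f\}_2$, modulo the five-term relations and $\{0\}_2=\{1\}_2=\{\infty\}_2=0$. Put
\[
\delta\{f\}_2=f\wedge(1-f),\qquad\delta(\{f\}_2\otimes g)=f\wedge(1-f)\wedge g.
\]
The kernel of $\delta$ on $B_2(F)$ is $\Bcal(F)$. An element of $B_2(F)\otimes F^\times$ killed by $\delta$ is a \emph{cocycle}. The group $H^2(\Gamma(F,3))$ is the space of cocycles modulo the elements $\{f\}_2\otimes f$. For a discrete valuation $v$, the residue $\partial_v(\{f\}_2\otimes g)=v(g)\{f(v)\}_2$ is compatible with $\delta$ and with the residue map on $\bigwedge^3F^\times_\Q$ \cite[Section 1.14]{Gon95}.

We use the forms of \cite[Section 2.3]{Tri26}:
\begin{align*}
\eta(f,g,h)&=\sum_{\mathrm{cyclic}}\log|f|\,\big(\tfrac13\,d\log|g|\wedge d\log|h|-d\arg g\wedge d\arg h\big),\\
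\rho(\{f\}_2\otimes g)&=-D(f)\,d\arg g+\tfrac13\log|g|\,\big(\log|1-f|\,d\log|f|-\log|f|\,d\log|1-f|\big).
\end{align*}
They satisfy $d\rho(\xi)=\eta(\delta\xi)$ and $\rho(\{f\}_2\otimes f)=d\Lcal_3(f)$. The form $\eta=\eta(x,y,z)$ represents the regulator of $\{x,y,z\}\in\HM^3(\Gbb_m^3)$, and its pullback to any complex surface is closed \cite[Section 4.1]{Tri26}. If $w$ is a local coordinate at a point $p$ of a complex curve, then
\begin{equation}\label{local}
\rho(\xi)=\big(-D(\partial_p\xi)+o(1)\big)\,d\arg w\qquad\text{on the circle }|w|=\varepsilon,\text{ as }\varepsilon\to0
\end{equation}
(see the proof of \cite[Lemma 2.3]{Tri26}). We say that $\xi=\sum_jn_j\{f_j\}_2\otimes g_j$, with a fixed presentation, is \emph{regular} at a point if all $f_j$, $1-f_j$ and $g_j$ are units there.

\subsection{Trivializations of the Milnor symbol}
Given a morphism $(x,y,z):Y\to\Gbb_m^3$, a \emph{trivialization} on $Y$ is a lift $\Theta\in\HM^3(\Gbb_m^3,Y)$ of $\{x,y,z\}$. Its regulator is represented by a pair $(\eta,\rho_\Theta)$, and we call $\rho_\Theta$ a \emph{primitive} of $\Theta$. Since $H^1(G(\Cbb),\R)^+=0$ for a split torus $G$, the primitive is unique up to the differential of a function on $Y$. Two trivializations differ by a class from $\HM^2(Y)$, so the difference of their primitives represents the regulator of an element of $\HM^2(Y)$. The same remarks apply to a combination of symbols of characters on any split torus.

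\begin{prop}\label{triv}
Let $Y$ be smooth, and let $\xi$ be regular on $Y$ with $\delta\xi=x\wedge y\wedge z$ on each component. Then there is a trivialization on $Y$ with primitive $\rho(\xi)$.
\end{prop}

\begin{proof}
Choose $n\ge1$ such that, on each component, the $n$-th powers of $x,y,z,f_j,1-f_j,g_j$ generate a torsion-free group of units. It suffices to find a trivialization for the morphism $(x^n,y^n,z^n)$ with primitive $n^3\rho(\xi)$. Indeed, we can then pull it back by the $n$-th power map of $\Gbb_m^3$ and divide by $n^3$. Some trivialization $\Theta_0$ exists, by the Steinberg relation. We will correct it by a class from $\HM^2(Y)$. This can be done on each component separately, so we assume that $Y$ is connected.

Map $\mathcal U=(\Pbb^1\setminus\{0,1,\infty\})\times\Gbb_m$ to $\Gbb_m^3$ by $(f,g)\mapsto(f^n,(1-f)^n,g^n)$, and choose a trivialization on $\mathcal U$. Since $H^1(\mathcal U(\Cbb),\R)^+=0$, the form $n^3\rho(\{f\}_2\otimes g)$ is a primitive of it.

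Let $G$ be the split torus whose character group is the group of units above. There is a tautological map $Y\to G$, and each $j$ gives a morphism of pairs $(G,Y)\to(\Gbb_m^3,\mathcal U)$. Pull back the chosen trivialization along these morphisms, and sum with the coefficients $n_j$. We obtain $\Theta_1\in\HM^3(G,Y)$. The symbol and the form $\eta(\cdot,\cdot,\cdot)$ are both multilinear and alternating. Hence $\Theta_1$ lifts $\{x^n,y^n,z^n\}\in\HM^3(G)$ and has primitive $n^3\rho(\xi)$.

The pullback of $\Theta_0$ to $(G,Y)$ lifts the same symbol. After correcting $\Theta_0$ by a class from $\HM^2(Y)$, this pullback equals $\Theta_1$. By uniqueness of primitives on $(G,Y)$, the corrected class has primitive $n^3\rho(\xi)$.
\end{proof}

Take $x=y=z=1$ and compare a cocycle $\lambda$ with $0$. We find that $[\rho(\lambda)]$ is the regulator of a motivic class. For curves this is known from de Jeu's work \cite{dJ00} and \cite[Lemma 3.2]{Tri26}. We will need the relative statement in order to handle singular curves.

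\subsection{Paths with principal boundary}
We use two results on $H^2(\Gamma(F,3))$ in characteristic $0$. Bolbachan \cite[Theorem 1.2]{Bol24} proved that this group is canonically isomorphic to $\HM^2(F)$ (see also \cite{KRS26}). In particular, it satisfies Galois descent. Rudenko \cite[Theorem 1.2]{Rud21} proved the exactness of
\[
0\to H^2(\Gamma(k,3))\to H^2(\Gamma(k(t),3))\to\bigoplus_{b\in\mathbb A^1_k}\Bcal(k(b))\to0 .
\]

\begin{lm}\label{trilog}
Let $\lambda$ be a cocycle on a connected smooth projective curve over $\Qb$, regular at the zeros and poles of a nonconstant function $h$. Let $\mathfrak l\subset\Pbb^1(\Cbb)$ be the ray from $\infty$ to $0$ through a point $w_0\in\Qb^\times$. For all but finitely many such rays, $\int_{h^{-1}(\mathfrak l)}\rho(\lambda)$ is a rational linear combination of numbers $\Lcal_3(w)$ and $D(\beta')\arg w$, with $w\in\Qb^\times$ and $\beta'\in\Bcal(\Qb)$. Here $\arg$ denotes any determination of the argument.
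\end{lm}

\begin{proof}
View the function field as an extension of $\Qb(t)$ via $t=h$, and let $F$ be a Galois closure. The sum of the images of $\lambda$ under all $\Qb(t)$-embeddings into $F$ is a Galois-invariant cocycle. By the two results above, it can be written as
\[
\lambda_0+\sum_b\beta_b\otimes(t-b)+\sum_in_i\{\phi_i\}_2\otimes\phi_i,
\]
with $\lambda_0$ constant, $\beta_b\in\Bcal(\Qb)$ and $\phi_i\in F$. So the pullback of $h_*\rho(\lambda)$ to the Galois cover is
\[
-\sum_bD(\beta_b)\,d\arg(t-b)+\sum_in_i\,d\Lcal_3(\phi_i).
\]
Choose $\mathfrak l$ so that its interior avoids the branch points and the images of all singularities, and integrate along a lift of $\mathfrak l$. The function $\Lcal_3$ is continuous on $\Pbb^1(\Cbb)$ and vanishes at $0$ and $\infty$. The integral $\int_{\mathfrak l}d\arg(t-b)$ is zero for $b=0$, and otherwise it is an argument of $-b/w_0$.
\end{proof}

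\section{Relating the Mahler measure to a motivic class}\label{sec3}

A monomial substitution in $\mathrm{SL}_3(\mathbb Z)$ preserves $\m(P)$, $x\wedge y\wedge z$, $\eta$, $\tau$ and $\Tbb^3$. After such a substitution, we may assume that the highest and lowest coefficients of $P$ in $z$ are monomials. Then $V_P\to\Gbb_m^2$ is finite. We let $c_P$ be the coefficient of the monomial $\tilde P$.

\subsection{The curve and the cocycle}
Let $\nu:\widetilde V\to V_P$ be a projective resolution that is an isomorphism over the smooth locus. Let $W$ be the union of the components of $W_P$ that meet $\Tbb^3$. Let $\widetilde W$ be the union of the components of $\nu^{-1}(W_P)$ that meet $\nu^{-1}(\Tbb^3)$. Components are taken over $\Q$. Both $W$ and $\widetilde W$ are curves, possibly empty, and $W$ is $\tau$-stable. The map $\nu:\widetilde W\to W$ is surjective, and it may contract some components. We let $C$ be the smooth projective model of $\widetilde W$.

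Call a closed point of $W$ \emph{special} if it has a geometric point on $\Tbb^3$, and either $W$ is singular there or $\widetilde W\to W$ is not \'etale above it. There are finitely many special points. Each one is $\tau$-stable, because $\tau=F_\infty$ on $\Tbb^3$. Let $\Sigma\subset\widetilde W$ be the finite set of points above special points that are singular on $\widetilde W$ or lie on a noncontracted component.

\begin{lm}\label{admissible}
There exist
\begin{enumerate}
\item an element $\xi$ on $\widetilde V$ with $\delta\xi=x\wedge y\wedge z$, regular on $\Sigma$ and at the generic points of $\widetilde W$;
\item an element $\kappa$ on the normalization of $W$ with $\delta\kappa=x\wedge y\wedge z$ and $\tau^*\kappa=-\kappa$, regular above the special points.
\end{enumerate}
\end{lm}

\begin{proof}
Kerz \cite[Theorem 6.1]{Ker09} proved that $K_3^M(R)\to K_3^M(\mathrm{Frac}\,R)$ is injective when $R$ is a regular semilocal domain containing a field, with infinite residue fields. Apply this to the semilocal ring of $\widetilde V$ at $\Sigma$ and at one closed point of each component of $\widetilde W$. Together with \eqref{exact}, this gives (1).

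Restricting $\xi$ shows that $\{x,y,z\}$ vanishes in the rational Milnor $K$-group of the function field of each component of $\widetilde W$. Taking norms, the same holds for each component of $W$. By Kerz's theorem again, there is $\kappa_0$, regular above the special points, with $\delta\kappa_0=x\wedge y\wedge z$. Since $\tau^*(x\wedge y\wedge z)=-x\wedge y\wedge z$, we can take $\kappa=\frac12(\kappa_0-\tau^*\kappa_0)$.
\end{proof}

\begin{definition}
Fix such $\xi$ and $\kappa$. We put $\lambda=\xi|_C-\nu^*\kappa$, and $u_p=\partial_p\lambda$ for $p\in C(\Qb)$.
\end{definition}

On a component contracted to a point with residue field $k$, the symbol $\nu^*\kappa$ stands for any element of $B_2(k)\otimes k^\times$ whose image under $\delta$ is $x\wedge y\wedge z$. Such an element exists by \eqref{borel}, and it contributes neither to $\rho(\lambda)$ nor to $u_p$. Thus $\lambda$ is a cocycle and $u_p\in\Bcal(\Qb)$. By \eqref{local}, the closed form $\rho(\lambda)$ satisfies
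\begin{equation}\label{res}
\mathrm{Res}\,\rho(\lambda)=-2\pi\Delta .
\end{equation}

\subsection{The chain}

\begin{lm}\label{chain}
There is a compact semialgebraic $2$-chain $\Gamma$ on $\widetilde V(\Cbb)$, with boundary in $\nu^{-1}(\Tbb^3)$, such that
\[
\m(P)=\log|c_P|-\frac1{4\pi^2}\int_\Gamma\eta .
\]
\end{lm}

\begin{proof}
The map $\varphi=(x,y):\widetilde V(\Cbb)\to(\Cbb^\times)^2$ is a proper map of oriented $4$-manifolds. It is finite outside finitely many fibres. So $\varphi^{-1}(\Tbb^2)$ is a compact semialgebraic set of dimension $2$. Triangulate it compatibly with $\{|z|=1\}$.

Pull back by $\varphi$ the cohomology class with supports that is dual to $\Tbb^2$. By Poincar\'e duality we get an element of $H_2(\varphi^{-1}(\Tbb^2))$, that is, a simplicial $2$-cycle. Over the dense open subset of $\Tbb^2$ above which $\varphi$ is \'etale, this cycle is the full preimage of $\Tbb^2$ with multiplicity one. Let $\Gamma$ be the part of it formed by the simplices whose interior lies in $\{|z|>1\}$. Then $\partial\Gamma\subset\{|z|=1\}$.

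On $\varphi^{-1}(\Tbb^2)$ we have $\eta=-\log|z|\,d\arg x\wedge d\arg y$. This form vanishes on the part lying over the complement of the open subset above. The identity is now Jensen's formula.
\end{proof}

\begin{rmk}\label{transverse}
Wherever $V_P$ is smooth and transverse to $\Tbb^3$, the cycle $\partial\Gamma$ is the oriented intersection $V_P\cap\Tbb^3$, up to a universal sign. At such points it does not depend on the monomial substitution.
\end{rmk}

Choose an affine open set $U\subset\widetilde V$ on which $\xi$ is regular, containing $\Sigma$ and the generic points of $\widetilde W$. Choose a $\tau$-stable dense open set $W'\subset W$ above which $\kappa$ is regular, containing the special points. Put $Y^\flat=\widetilde W\cap U\cap\nu^{-1}(W')$. Let $Y\subset C$ be its normalization, and let $T\subset Y$ be the preimage of its singular locus.

We now move $\partial\Gamma$ into $Y^\flat$. The involution $\sigma=\tau F_\infty$ fixes $\Tbb^3$ pointwise and satisfies $\sigma^*\eta=-\eta$. Let $p$ be one of the finitely many points of $\partial\Gamma$ outside $Y^\flat$. It is a smooth point of $\widetilde W$. Choose a $2$-chain $b_p$ in a small disc of $\widetilde W$ around $p$ such that $\partial\Gamma+\partial b_p$ avoids $p$. There are two cases.
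\begin{itemize}
\item If $p$ lies on a contracted component, then $\eta$ vanishes on the disc.
\item Otherwise $\nu(p)$ is not special, and we may identify the disc with a $\sigma$-stable disc of $W$. We then replace $b_p$ by $\frac12(b_p+\sigma_*b_p)$.
\end{itemize}
In both cases $\int_{b_p}\eta=0$. Let $\Gamma'$ be the average of $\Gamma+\sum_pb_p$ and its image under $F_\infty$.

\begin{definition}
We put $\gamma=\partial\Gamma'$. This is an $F_\infty$-invariant cycle on $Y^\flat(\Cbb)$. We also regard it as a chain on $Y(\Cbb)$ with boundary in $T(\Cbb)$.
\end{definition}

By construction $\nu_*\gamma$ is $\sigma$-invariant. Therefore
\begin{equation}\label{odd}
\int_\gamma\nu^*\rho'=0\quad\text{for every $1$-form $\rho'$ on $W'$ with }\sigma^*\rho'=-\rho'.
\end{equation}
This applies to $\rho(\kappa)$, so $\int_\gamma\rho(\lambda)=\int_\gamma\rho(\xi)$.

\begin{prop}\label{stokes}
There is $\beta_1\in\Bcal(\Qb)$ such that
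\[
\m(P)=\log|c_P|-\frac1{4\pi^2}\int_\gamma\rho(\lambda)+\frac1\pi D(\beta_1).
\]
\end{prop}

\begin{proof}
Let $Z$ be an irreducible curve in $(\widetilde V\setminus U)_{\Qb}$. Since $x,y,z$ are units on $\widetilde V$, we have $\delta\partial_Z\xi=0$. The differential of $D(f)$ depends only on $f\wedge(1-f)$, so $D(\partial_Z\xi)$ is constant on $Z$. Its value is $D(\beta_Z)$, where $\beta_Z\in\Bcal(\Qb)$ is the specialization of $\partial_Z\xi$ at a general algebraic point.

The form $\eta$ is smooth and closed on $\widetilde V(\Cbb)$, and $\partial\Gamma'\subset U(\Cbb)$. We may therefore deform $\Gamma'$, keeping its boundary fixed, until it meets $\widetilde V\setminus U$ only at the centres of finitely many holomorphic discs transverse to the curves $Z$ at general points. Stokes' theorem and \eqref{local} give
\[
\int_\Gamma\eta=\int_{\Gamma'}\eta=\int_\gamma\rho(\xi)+2\pi\sum_Z(\Gamma'\cdot Z)\,D(\beta_Z).
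\]
Lemma \ref{chain} now gives the result, with $\beta_1=-\frac12\sum_Z(\Gamma'\cdot Z)\beta_Z$.
\end{proof}

\subsection{The motivic class}
The idea of comparing two trivializations by means of $\tau$ goes back to Maillot. A cohomological treatment of exact polynomials is also developed in Pengo's thesis \cite{Pen20}.

\begin{prop}\label{class}
There is $\alpha\in\HM^2(Y,T)$ such that $\langle\gamma,\reg\alpha\rangle=\int_\gamma\rho(\lambda)$, and such that the image of $\reg\alpha$ in $H^1(Y(\Cbb),\R)$ is $[\rho(\lambda)]$.
\end{prop}

\begin{proof}
Proposition \ref{triv} gives a trivialization $\Theta$ on $U$ with primitive $\rho(\xi)$. It also gives a trivialization on the normalization $\widehat{W'}$ with primitive $\rho(\kappa)$. By Section \ref{relative} and \eqref{borel}, we have $\HM^3(W',\widehat{W'})=0$. So the second trivialization lifts to a trivialization $K$ on $W'$.

Since $\tau^*\{x,y,z\}=-\{x,y,z\}$, we may replace $K$ by $\frac12(K-\tau^*K)$. Then $K$ has a primitive $\rho'$ with $\sigma^*\rho'=-\rho'$, and $\rho'-\rho(\kappa)$ is exact on $\widehat{W'}$.

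Pull back $\Theta$ and $K$ to $Y^\flat$. Their difference gives a class in $\HM^2(Y^\flat)$ whose regulator is represented by $\rho(\xi)-\nu^*\rho'$. By \eqref{odd}, its pairing with $\gamma$ is $\int_\gamma\rho(\lambda)$. Its regulator pulls back to $[\rho(\lambda)]$ on $Y$. Finally, by \eqref{borel}, the class lifts to $\HM^2(Y^\flat,Y^\flat_{\mathrm{sing}})=\HM^2(Y,T)$.
\end{proof}

\section{Main results}\label{sec4}

We keep the notation of Section \ref{sec3}. By \eqref{socle} and \eqref{res}, we have $\Omega=0$ if and only if the image of $[\rho(\lambda)]$ in $H_A\otimes\R$ can be written as
\[
r+r^t,\qquad r\in H^1(A,\R),\quad r^t\in H_A^t\otimes\R .
\]
This defines the class $r$ of the introduction. The quotient map $H_A\to H_{A_0}$ respects this decomposition. Hence $r|_{A_0}=0$ if and only if $[\rho(\lambda)]$ maps into $H^t_{A_0}\otimes\R$.

\subsection{Proof of Theorem \ref{mainA}}

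\begin{lm}\label{closed}
Assume that $\Omega=0$. There is $\alpha_0\in\HM^2(C)$ with the following property. If $\gamma_0$ is a cycle on $Y(\Cbb)$ with $\int_{\gamma_0}\in\Lie A_\Cbb$, then its class in $H_1(J)$ lies in $H_1(A)$, and
\[
\int_{\gamma_0}\rho(\lambda)=\langle\gamma_0,\reg\alpha_0\rangle+\pi\sum_pb_pD(u_p)\qquad\text{with }b_p\in\Q .
\]
\end{lm}

\begin{proof}
We have $H_1(J)\cap\Lie A_\Cbb=H_1(A)$. So $\gamma_0$ defines a rational linear form on $H_A$, and the integral equals $\langle\gamma_0,r\rangle+\langle\gamma_0,r^t\rangle$. Lemma \ref{bloch}, applied to the image of $\alpha$ in $\HM^2(Y)$, shows that $r$ is the restriction of $\reg\alpha_0$ for some $\alpha_0\in\HM^2(C)$. The map $\mathrm{Res}$ is rational and injective on $H_A^t$, and it sends $r^t$ to $-2\pi\Delta$. Hence $\langle\gamma_0,r^t\rangle$ is a rational linear combination of the numbers $\pi D(u_p)$.
\end{proof}

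Assume now that $A_0=0$ and $\Omega=0$. Then $n\,\partial\gamma=\dv(h)$ for some $n\ge1$ and some $h\in\Qb(C)^\times$. For a general ray $\mathfrak l$ as in Lemma \ref{trilog}, write
\begin{equation}\label{split}
\gamma=\gamma_0+\tfrac1n\,h^{-1}(\mathfrak l),
\end{equation}
where the last term is omitted on the components on which $h$ is constant. Then $\gamma_0$ is a cycle on $Y(\Cbb)$. The trace to $\Pbb^1$ of a holomorphic form is zero, so $\int_{\gamma_0}=\int_\gamma\in\Lie A_\Cbb$. Formula \eqref{formula} follows from Proposition \ref{stokes} and Lemmas \ref{closed} and \ref{trilog}, after rescaling $\alpha_0$. If $\partial\gamma=0$, we take $h=1$ and get $\Lambda=0$.

Suppose that $\prod_iE_i\to A$ is an isogeny over $\Q$. Each map $E_i\to J$ is induced by a correspondence $\epsilon_i$ from $E_i$ to $C$, defined over $\Q$. Write $\gamma_0=\sum_i\epsilon_{i*}\gamma_i$ in $H_1(C(\Cbb))$. Then
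\[
\langle\gamma_0,\reg\alpha_0\rangle=\sum_i\langle\gamma_i,\reg\epsilon_i^*\alpha_0\rangle,
\]
and Conjecture \ref{bei}(1) gives the last assertion. \qed

\begin{rmk}
In the setting of Theorem \ref{trieu} there are no special points, so $\partial\gamma=0$. One can take $\kappa=\frac12(\xi-\tau^*\xi)$, which gives $\lambda=\frac12(\xi+\tau^*\xi)$. Since $\Delta$ has degree zero, condition (iii) gives $\Omega=0$.

In \cite[Lemma 4.8]{Tri26}, Stokes' theorem is applied with no residue terms, giving $\m(P)=\m(\tilde P)-\frac1{4\pi^2}\int_{\partial\Gamma_P}\rho(\lambda)$. This is justified when $\Gamma_P$ is compact and avoids the curves along which $\xi$ has a residue. Lemma \ref{closed} then yields the formula of Theorem \ref{trieu}, with (iii) replaced by $\Omega=0$. In general, the term $\beta_1$ of Proposition \ref{stokes} has to be kept.
\end{rmk}

\subsection{Proof of Theorem \ref{mainB}: necessity}
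Assume (a) and Conjecture \ref{pc}. By Propositions \ref{stokes} and \ref{class},
\[
\langle\gamma,\reg\alpha\rangle+\langle\gamma',\reg\alpha'\rangle+t=0
\]
for some $t\in\Tcal$, some smooth projective curve $C'$, some $\alpha'\in\HM^2(C')$ and some $F_\infty$-invariant class $\gamma'\in H_1(C'(\Cbb))$. By Lemma \ref{period}, this is a vanishing period of
\[
M=M_\alpha\oplus M_{\alpha'}\oplus M'',
\]
where $M''$ has only Hodge types $(p,p)$. Conjecture \ref{pc} gives a submotive $N\subset M$ with two properties:
\begin{itemize}
\item $N$ surjects onto the quotient $\Q(-3)$ of $M_\alpha$;
\item $N_B$ is killed by a linear form that restricts to $\gamma$ on $H^1(Y,T)$ and to $\gamma'$ on $H^1(C')$.
\end{itemize}
We now work with the underlying mixed Hodge structures, and use the strictness of morphisms freely. The weight filtration is denoted by $\mathsf W$.

\smallskip
\emph{Step 1.} Let $\overline N$ be the image of $\mathsf W_2N$ in $H^1(Y)=\mathsf W_2M_\alpha/\mathsf W_0M_\alpha$. By the first property, the image of $N$ in $M_\alpha/\mathsf W_0M_\alpha$ is an extension of $\Q(-3)$ by $\overline N$. So the real extension class of $M_\alpha/\mathsf W_0M_\alpha$ comes from $\overline N$. In other words,
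\begin{equation}\label{inN}
[\rho(\lambda)]\in\overline N\otimes\R .
\end{equation}

\emph{Step 2.} Put $N_1=\mathrm{gr}^{\mathsf W}_1N\subset H^1(C)\oplus H^1(C')$. Let $J'$ be the Jacobian of $C'$, and let $B\subset(J\times J')_\Cbb$ be the abelian subvariety such that $H_1(B)$ is the annihilator of $N_1$.

We have $F^1\mathsf W_0M=0$. So $F^1\mathsf W_1M$ is the space of holomorphic $1$-forms on $C\sqcup C'$, and $F^1N_1$ is its intersection with $N_\dR\otimes\Cbb$. This intersection is defined over $\Q$, and its annihilator is $\Lie B$. Hence $B$ is defined over $\Q$. By the second property,
\[
\big(\textstyle\int_\gamma,\int_{\gamma'}\big)\in\Lie B .
\]
This has two consequences. First, the projection of $B$ to $J$ contains $A$. Dually,
\begin{equation}\label{c1}
N_1\cap H^1(C)\ \text{ restricts to zero on }A.
\end{equation}
Secondly, we may apply the exponential map. Since $\gamma'$ is a rational cycle, we get $([\partial\gamma],0)\in B(\Cbb)\otimes\Q$. So $A_0\times0\subset B$, and dually
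\begin{equation}\label{c2}
\text{the projection of $N_1$ to $H^1(C)$ restricts to zero on }A_0 .
\end{equation}

\emph{Step 3.} Consider
\[
N'=\mathsf W_2N/\mathsf W_0N\ \subset\ H^1(Y)\oplus H^1(C')\oplus\mathrm{gr}^{\mathsf W}_2M''.
\]
Its first projection is $\overline N$, and $\mathsf W_1N'=N_1$. Let $N_2$ be the kernel of the projection $N'\to H^1(C')$. The target is pure of weight $1$, so $N'=N_1+N_2$. Moreover $\mathsf W_1N_2=N_1\cap H^1(C)$.

By \eqref{c1}, the image of $N_2$ in $H_A$ is pure of weight $2$, so it lies in $H_A^t$. The image of $N_1$ lies in $H^1(A)$. Thus $\overline N$ maps into $H^1(A)\oplus H_A^t$, and \eqref{inN} gives $\Omega=0$. By \eqref{c2}, the image of $\overline N$ in $H_{A_0}$ is pure of weight $2$, so it lies in $H^t_{A_0}$. Now \eqref{inN} gives $r|_{A_0}=0$. \qed

\subsection{Proof of Theorem \ref{mainB}: sufficiency}
The case $A_0=0$ follows from Theorem \ref{mainA}. Assume (b) and Conjecture \ref{bei}(2) for $C$. By Propositions \ref{stokes} and \ref{class}, we must show that $\langle\gamma,\reg\alpha\rangle\in\pi^2\Rcal+\Tcal$.

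Choose a projector $\epsilon$ onto $A_0$ whose support avoids $T\times(C\setminus Y)$. It maps some dense open set $Y'$, with $T\subset Y'\subset Y$, into $Y$. Move $\gamma$ into $Y'$ within its relative homology class. Put $T'=T\cup\epsilon(T)$, and lift $\alpha$ to $\HM^2(Y,T')$ using \eqref{borel}. We treat the chains $\epsilon_*\gamma$ and $\gamma-\epsilon_*\gamma$ separately.

We have $\langle\epsilon_*\gamma,\reg\alpha\rangle=\langle\gamma,\reg\epsilon^*\alpha\rangle$, where $\epsilon^*\alpha\in\HM^2(Y',T)$. Apply Lemma \ref{bloch} with $B=A_0$. The resulting class $\alpha_0$ has zero regulator by (b), so it is zero. Hence, over a number field $k$, the image of $\epsilon^*\alpha$ in $\HM^2(Y'_k)$ is a sum of classes $w\cup h$. Each of them is the pullback by $h$ of a class on $\Gbb_{m,k}$. By \eqref{borel}, this class lifts to the pair $(\Gbb_{m,k},h(T_k))$. So, over $k$, the class $\epsilon^*\alpha$ is a sum of pullbacks of relative classes on curves of genus $0$ and of a class coming from $\HM^1(T_k)$. The former contribute elements of $\Tcal$, by Section \ref{periods}. The latter contributes a period of an extension of $\Q(-3)$ by $H^0(T_k)$, which also lies in $\Tcal$.

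The chain $\gamma-\epsilon_*\gamma$ has torsion boundary class, and its vector $(1-\epsilon)\int_\gamma$ lies in $\Lie A_\Cbb$. Decompose it as in \eqref{split}. The cycle $\gamma_0$ contributes an element of $\pi^2\Rcal+\Tcal$, by Lemma \ref{closed}. The remaining term is $\frac1n\langle\mathfrak l,\reg h_*\alpha\rangle$. Here $h_*\alpha$ is a class, relative to $\{0,\infty\}$, on an open subset of the projective line over a number field. So this term lies in $\Tcal$. \qed

\section{Examples}\label{sec5}

We write $X=x+1/x$, $V=v+1/v$ and $\zeta_n=e^{2\pi i/n}$. For $q(x)=\pm\prod_i(1-\varepsilon_ix^{n_i})^{e_i}$ with $\varepsilon_i=\pm1$, put $\beta_q=\sum_i\frac{e_i}{n_i}\{\varepsilon_ix^{n_i}\}_2$. Then
\[
\delta\beta_q=x\wedge q,\qquad \tfrac d{ds}D(\beta_q(e^{is}))=-\log|q(e^{is})|.
\]
For $Q=q_0(x)+q_1(x)y$, with $q_0,q_1$ coprime polynomials of this kind, put $f=-q_1y/q_0$ and
\[
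\xi_Q=-\beta_{q_0}\otimes y+\{f\}_2\otimes x+(\beta_{q_0}-\beta_{q_1})\otimes(1-f).
\]
A direct calculation gives $\delta\xi_Q=x\wedge y\wedge Q$ (compare \cite[Remark 4.3]{Tri26}). If $\xi$ is defined over $\Q$, then $D(\partial_p\xi)=0$ at every rational point $p$.

\subsection{Polynomials with no identity}
We prove Theorem \ref{mainC}. In both examples, $(x,y)$ identifies $V_P$ with an open subset of the plane. We take $\widetilde V=V_P$ and $\kappa=\frac12(\xi-\tau^*\xi)$, so that $\lambda=\frac12(\xi+\tau^*\xi)$.

To compute $\Omega$ and $r$, we may use any $\xi$ with $\delta\xi=x\wedge y\wedge z$ that is regular at the generic points of the components of positive genus. Indeed, two such choices change $\rho(\xi)$ by a closed form on an open subset of the plane. The class of this form is a real combination of classes $d\arg h$, so $[\rho(\lambda)]$ changes by an element of $H_J^t\otimes\R$.

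\medskip
a) Let $P=(1+x+y)(1+z)-xyz$. Then $P=Q_1+Q_2z$ with $Q_1=1+x+y$ and $Q_2=Q_1-xy$. These two polynomials have no common zero in $\Gbb_m^2$, so $V_P$ is smooth. We take $\xi=\xi_{Q_1}-\xi_{Q_2}$. The curve $W_P$ is given by
\[
x+\frac1x+y+\frac1y+xy+\frac1{xy}=1 .
\]
The left-hand side has critical values $6$, $-2$ and $-3$ on $(\Cbb^\times)^2$, and it has a unique maximum on $\Tbb^2$. So $W_P$ is smooth, and $V_P$ meets $\Tbb^3$ transversally in a single circle. With $u=xy$ and $w=(1+u)(x-y)$, the curve $C$ is
\[
w^2=(u^2+u+1)(u^2-7u+1),
\]
which has genus $1$. Thus (i) and (ii) of Theorem \ref{trieu} hold. The circle is a component of the fixed locus of the antiholomorphic involution $\sigma$, so a nonzero holomorphic form has a nonzero integral over it. By Remark \ref{transverse}, we get $A=J$. The involution $\tau$ has no fixed point on $C$, so it is a translation.

The six points of $C$ where $x$ or $y$ has a zero or a pole are rational, and the zeros of $1+x$ are among them. On $C$ we have $Q_1=u(2-u)/(1+u)$ and $Q_2=u(1-2u)/(1+u)$. Put $\theta=(-1+\sqrt{-7})/2$, and let $p$ be the point $(x,y)=(\theta,\bar\theta)$. The remaining zeros of $Q_1$ are $p$ and $\bar p$, and those of $Q_2$ are $\tau p$ and $\tau\bar p$. All four are simple. We find
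\[
\partial_p\xi=\{-\theta\}_2,\qquad \partial_{\tau p}\xi=\{1/\theta\}_2-\{-1/\theta\}_2=\{-\theta\}_2-\{\theta\}_2 .
\]
Therefore
\[
\Delta=\tfrac12\big(2D(-\theta)-D(\theta)\big)\big((p)-(\bar p)+(\tau p)-(\tau\bar p)\big),\qquad
\Omega=[p-\bar p]\otimes\big(2D(-\theta)-D(\theta)\big).
\]
The function $D$ is positive on the upper half-plane and negative on the lower one, so $2D(-\theta)-D(\theta)<0$.

The points $p$ and $\bar p$ are $(u,w)=(2,\pm3\sqrt{-7})$. The quartic is separable modulo $7$, so $C$ has good reduction at $7$, and the two points are congruent modulo $\sqrt{-7}$. The kernel of reduction over $\Q_7(\sqrt{-7})$ is torsion-free, because the ramification index $2$ is less than $7-1$ \cite[Theorem IV.6.1]{Sil09}. So $p-\bar p$ has infinite order and $\Omega\neq0$. Theorem \ref{mainB} gives the claim for this polynomial.

\medskip
b) Let $P=1+x+x^2+y+z$, and put $y=-xv$. The curve $W_P$ is given by $(1+X)(1+X-V)=0$. It consists of the lines $x=\zeta_3^{\pm1}$ and the curve $E:1+X=V$. With $u=xv$ and $w=(u-1)x$, the latter becomes
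\[
E:\ w^2+uw=u(u-1)^2,
\]
which has discriminant $-15$. Its four points with $x\in\{0,\infty\}$ form a subgroup of order $4$.

Put $x=e^{is}$ and $v=e^{it}$. On this torus, $|z|^2-1=(1+X)(1+X-V)$. Let $O$ be the oval bounding the disc $\{V\ge1+X\}$. By Remark \ref{transverse}, the part of $\partial\Gamma$ lying on $E$ is $\pm\sgn(1+X)\cdot O$. The sign changes at the four points $(\zeta_3^{\pm1},\pm i)$. Let $p=(\zeta_3,i)$ and $\iota(x,v)=(1/x,v)$. The part of $\partial\gamma$ on $E$ is
\[
\pm2\big((p)-(\iota p)+(\tau p)-(\tau\iota p)\big).
\]
Here $\tau$ is a translation, and $\iota$ is the composite of $-1$ with translation by a point of the subgroup above. So $[\partial\gamma]=\pm8p$ in $E(\Qb)\otimes\Q$.

Duplication on $E$ acts by $u\mapsto(u-1/u)^2/(4u+4/u-7)$. The $u$-coordinates of $p$, $2p$ and $4p$ are therefore
\[
i\zeta_3,\qquad 7-4\sqrt3,\qquad 192/49 .
\]
So $4p$ is a nonzero point in the kernel of reduction at $7$, which is unramified in $\Q(\zeta_{12})$. As in a), $p$ has infinite order. Hence $A_0=A=E$.

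Take $\xi=\xi_Q$ with $Q=1+x+x^2+y$, and put $\beta=\frac13\{x^3\}_2-\{x\}_2$. On $E$ we have $f=v/V$ and $\{f\}_2=-\{-v^2\}_2$. This gives
\[
\lambda=-\beta\otimes xv^2-\{-v^2\}_2\otimes x .
\]
All residues of $\lambda$ on $E$ vanish. So $\Omega=0$ and $r=[\rho(\lambda)]$. By \eqref{local}, the periods of $r$ may be computed along paths through the singular points of $\rho(\lambda)$. On $O$ we have $\rho(\lambda)=D(\beta)(ds+2\,dt)+D(-v^2)\,ds$. Green's theorem gives
\[
\langle O,r\rangle=2\iint_{V\ge1+X}\log\Big|\frac V{1+X}\Big|\,ds\,dt .
\]
For real $c$, let $\mu(c)=\frac1{2\pi}\int_0^{2\pi}\log\max(|c|,|V|)\,dt$. This is a strictly increasing function of $|c|$, with $\mu(0)=0$. The symmetry $V\mapsto-V$ and the identity $\int_0^{2\pi}\log|V|\,dt=0$ give
\[
\int_{V\ge c}\log|V/c|\,dt=\pi\big(\sgn(c)\mu(c)-\log|c|\big).
\]
Since $\int_0^{2\pi}\log|1+X|\,ds=0$, we obtain
\[
\langle O,r\rangle=2\pi\int_0^{2\pi}\sgn(1+X)\,\mu(1+X)\,ds\ \ge\ 2\pi\Big(\pi-\frac{2\pi}3\Big)\mu(1)>0 .
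\]
For the inequality, note that $1+X\ge1$ on a set of length $\pi$, while $1+X$ is negative on a set of length $2\pi/3$, where $|1+X|\le1$. Thus $r\ne0$, and Theorem \ref{mainB} completes the proof of Theorem \ref{mainC}. \qed

\subsection{Identities of Brunault}
After a monomial substitution, each polynomial of Table \ref{tab} satisfies $\m(\tilde P)=0$, and $P=0$ can be solved as $z=\pm R_1(x)R_2(y)Q(x,y)$. Here $R_1$ and $R_2$ are quotients of products of cyclotomic polynomials, and $Q$ is either as above or equal to $1$. We take
\[
\xi=-\beta_{R_1}(x)\otimes y+\beta_{R_2}(y)\otimes x+\xi_Q,\qquad \lambda=\tfrac12(\xi+\tau^*\xi),
\]
with $\xi_1=0$. Put $x=e^{is}$ and $y=e^{it}$, and let $\Gamma\subset\Tbb^2$ be the closure of the region $|z|>1$. On $\Tbb^2$,
\[
\rho(\xi)=D(\beta_{R_1}+\beta_{q_0})\,dt-D(\beta_{R_2}+\{f\}_2)\,ds-D(\beta_{q_0}-\beta_{q_1})\,d\arg(Q/q_0),
\]
where the terms involving $q_0,q_1,f$ are absent if $Q=1$. Since $d\arg q_0$ is a constant multiple of $ds$, this form is continuous away from the zeros of $Q$. In our examples these zeros lie outside $\Gamma$. On $\Gamma$ the form is smooth outside finitely many circles, and its differential $-\log|z|\,ds\wedge dt$ is integrable. Jensen's formula and Green's theorem therefore give
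\[
\m(P)=-\frac1{4\pi^2}\int_{\partial\Gamma}\rho(\xi)=-\frac1{4\pi^2}\int_{\partial\Gamma}\rho(\lambda).
\]

In each case we will see that $\partial\Gamma$ is a cycle on a curve $C$ of genus $1$, that it avoids the support of $\Delta$, and that $\Delta=\sum_it_i\dv(h_i)$ with $t_i\in\R$. By Proposition \ref{triv} and Lemma \ref{bloch}, the class of $\rho(\lambda)+\sum_it_i\,d\arg h_i$ is then the regulator of an element of $\HM^2(C)$. Let $E$ be the Jacobian of $C$, and let $k_i$ be the winding number of $h_i$ along $\partial\Gamma$. Conjecture \ref{bei}(1) gives
\begin{equation}\label{winding}
\m(P)=a\,L'(E,-1)+\frac1{2\pi}\sum_it_ik_i,\qquad a\in\Q .
\end{equation}
The conductors of the curves $E$ are recorded in \cite{Tri26}. We put $d_0=D(\zeta_6)=\frac32D(\zeta_3)=\pi L'(\chi_{-3},-1)$.

\medskip
a) Let $P=(x^2+x+1)(1+y)+(x-1)^2z$, so that $R_1=(1-x^3)/(1-x)^3$, $R_2=1+y$ and $Q=1$. Put $v=e^{it/2}$ with $|t|\le\pi$. Then $\Gamma$ is the disc $(1+X)(1+V)\ge3$. Its boundary is a counterclockwise loop on the smooth curve of bidegree $(2,2)$
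\[
C:\ (1+X)(1+V)=3,\qquad y=v^2,\quad z=v.
\]
So $\partial\Gamma$ is closed on $C$, although it passes through singular points of $W_P$. We have
\[
\lambda=\big(3\{x\}_2-\tfrac13\{x^3\}_2\big)\otimes v^2+\{-v^2\}_2\otimes x .
\]
In the coordinates $(x,v)$, put $\Delta_1=(\zeta_3,0)+(\bar\zeta_3,\infty)-(\bar\zeta_3,0)-(\zeta_3,\infty)$. Let $\Delta_2$ be its image under the exchange of $x$ and $v$. Computing the residues gives $\Delta=d_0(4\Delta_1+\Delta_2)$.

Put $u=1+X$ and $w=u(x-1/x)(v-1/v)/(i\sqrt3)$. Then $w^2=(u^2-1)(u^2-9)$. Moreover $w=-3$ at $(\zeta_3,0)$, and $w/u^2=-1$ at $(0,\zeta_3)$. The functions
\[
h_1=\frac{u^2+3+w}{4u},\qquad h_2=\frac{u^2-3+w}{2u}
\]
are inverted by $w\mapsto-w$, and their divisors are $\Delta_2+\Delta_1$ and $\Delta_2-\Delta_1$. Hence
\[
\Delta=\tfrac52d_0\dv(h_1)-\tfrac32d_0\dv(h_2).
\]

On $\partial\Gamma$ we have $1\le u\le3$ and $w=\frac{4i}{\sqrt3}u\sin s\,\sin\frac t2$. Thus $\mathrm{Re}\,h_1>0$, so $k_1=0$. Along the first quarter of the loop, from $(s,t)=(\pi/2,0)$ to $(0,\pi)$, the function $h_2$ goes from $-1$ to $1$ through the upper half-plane. Along the second quarter it returns through the lower half-plane. The other half of the loop repeats this, so $k_2=-2$. By \eqref{winding}, $b=3/2$.

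\medskip
b) The second polynomial of Table \ref{tab} has the same Mahler measure as $Q+z$, where $q_0=x^2+x+1$ and $q_1=x^2-x+1$. The curve $C$ is the smooth model of
\[
(1-X^2)(y+1/y)=2X^2+1 .
\]
The region $\Gamma$ is the complement of two discs centred at $(s,t)=(\pm\pi/2,0)$. Their boundaries are traversed clockwise, and $|X|\le1/2$ on them.

At $x=0$ and $x=\infty$ we have $f=1$, so the residues vanish there. The other residues lie above the roots of $q_0q_1$, where $y$ has simple zeros and poles. For such a root $\zeta$, put $\Delta_\zeta=(\zeta,0)+(\bar\zeta,\infty)-(\bar\zeta,0)-(\zeta,\infty)$. Using $Q\cdot\tau^*Q=1$, we find
\[
u_{(\zeta_6,0)}=-\beta_{q_0}(\zeta_6)=\{\zeta_6\}_2,\qquad u_{(\zeta_3,0)}=-\beta_{q_1}(\zeta_3)=-\{\zeta_6\}_2 .
\]
Thus $\Delta=d_0(\Delta_{\zeta_6}-\Delta_{\zeta_3})$.

Put $w=(1-X^2)(x-1/x)(y-1/y)/(i\sqrt3)$. Then $w^2-9X^2=-4(1-X^2)^2$, and $w=-3$ at $(\zeta_6,0)$ and at $(\zeta_3,0)$. It follows that $\Delta=d_0\dv(h)$ with $h=(3X+w)/(1-X^2)$. On $\partial\Gamma$, the real part of $h$ has the sign of $\cos s$, and its imaginary part has the sign of $\sin s\sin t$. So $h$ winds once counterclockwise along each of the two loops. By \eqref{winding}, $b=1$.

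\medskip
c) In the third polynomial, replace $z$ by $1/z$. Then $R_1=1/(1+x)$, $R_2=1/(1+y)$ and $Q=1-x-y$. The boundary $\partial\Gamma$ is a cycle on the smooth curve of bidegree $(2,2)$
\[
C:\ 1+3\Big(x+\frac1x\Big)+3\Big(y+\frac1y\Big)+xy+\frac1{xy}=0 .
\]
A residue of $\xi$ can occur only at a zero or pole of $x$, $y$ or $Q$. These are the points at infinity together with $(-1,2)$ and $(2,-1)$. All of them are rational, so $\Delta=0$, and \eqref{winding} gives $b=0$. In particular, the residue considered in \cite[Section 5.1(g)]{Tri26} is not an obstruction: it lies in $\Bcal(\Q)$, which is zero.

\end{document}
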